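\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dg}[2]{\left(\begin{smallmatrix} #1 & \\ & #2\end{smallmatrix}\right)}

\begin{document}

\title[A nonabelian trace formula via the torus]{A short proof of the nonabelian trace formula of Getz and Herman}
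\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be an unramified extension of number fields whose Galois group is generated by an involution and an element of odd order. Getz and Herman gave a trace formula that isolates the $\mathrm{Gal}(E/F)$-invariant cuspidal representations of $\mathrm{GL}_2(\mathbb{A}_E)$. We give a short proof. The test function and its base change are both obtained from one measure on the diagonal torus, and the only convergence statement to be checked is that this measure has a finite first moment.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $E/F$ be a Galois extension of number fields. A cuspidal automorphic representation of $\GL_2(\A_E)$ fixed by $\Gal(E/F)$ is expected to be a base change from $F$, up to a twist. When the Galois group is cyclic, the twisted trace formula picks out the fixed representations. Getz and Herman \cite{GH} found a formula that does so for groups with two generators. One generator is detected by cyclic base change. The other is detected by a unitary period, realized as the eigenvalue of a test function $V$ of noncompact support.

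Almost all of the work in \cite{GH} goes into constructing $V$ and its base change and showing that the trace formula applies to them. In this paper we do this by a shorter route, working on the diagonal torus instead of the group.

\subsection{The trace formula}

Let $k$ be a number field and let $K_k$ be the standard maximal compact subgroup of $\GL_2(\A_k)$. We identify $\GL_2(\A_k)^1$ with $\GL_2(\A_k)/\RR_{>0}$, where $\RR_{>0}$ is embedded diagonally in the center at infinity. Put
$$
\HH_k:=C_c^\infty(\GL_2(\A_k)^1/\!/K_k).
$$
Let $\mathcal{C}_k=\mathcal{C}(\GL_2(\A_k)^1)$ be the Fr\'echet space of smooth right $\GL_2(\widehat{\OO}_k)$-invariant functions $f$ with $\|X*f*Y\|_1<\infty$ for all $X,Y$ in the enveloping algebra at infinity. It is stable under left convolution by $C_c^\infty(\GL_2(\A_k)^1)$.

Write $TF(f)$ for the geometric side of the Arthur--Selberg trace formula minus the residual and continuous terms of the spectral side. The individual terms are displayed in \cite[Theorem 1.1]{GH} and will not be needed.

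\begin{thm}[Arthur, Finis, Lapid, M\"uller, Selberg] \label{thm-tf}
For $f \in \mathcal{C}_k$ one has $TF(f)=\sum_\pi \tr\pi(f)$, where $\pi$ runs over the cuspidal automorphic representations of $\GL_2(\A_k)^1$. Both sides converge absolutely.
\end{thm}

\noindent See \cite[Theorem 1]{FL} for $k=\QQ$, and \cite{FLM,FL2} for the extension of the trace formula to such $f$ on any reductive group.

Let $\Sph_k$ be the set of irreducible unitary representations of $\GL_2(\A_k)^1$, automorphic or not, that are spherical and generic at every place. It contains the spherical cuspidal representations and the spherical tempered ones. For $\pi \in \Sph_k$ with unit spherical vector $e$, and for integrable $f$, put
$$
\widehat{f}(\pi):=\langle \pi(f)e,e\rangle.
$$
If $\Phi$ is integrable and bi-$K_k$-invariant, then $\pi(\Phi)$ is $\widehat{\Phi}(\pi)$ times the projection onto $e$, so
\begin{align} \label{rank-one}
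\tr\pi(f*\Phi)=\widehat{f}(\pi)\widehat{\Phi}(\pi).
\end{align}
By the Plancherel formula, such a $\Phi$ is determined by $\widehat{\Phi}$.

\subsection{The main theorem}

Suppose that $\Gal(E/F)=\langle \iota,\tau\rangle$, with $\iota$ of order $2$ and $\tau$ of odd order. Let $F'$ and $F_0$ be the fixed fields of $\iota$ and $\tau$, and let $\eta$ be the quadratic character of $E/F'$. We assume that $E/F_0$ is unramified at the finite places. This is weaker than the standing hypothesis of \cite[\S\S 4--5]{GH}, under which the functions in the theorem are defined there.

Let $H$ be the unitary group of $\left(\begin{smallmatrix} & 1\\ 1 & \end{smallmatrix}\right)$ for $E/F'$, regarded as a group over $F$. Fix a measurable fundamental domain $\mathfrak{F}$ for $H(F)\backslash H(\A_F)$ inside a Siegel set. For $\Pi \in \Sph_E$ let $W_\Pi$ be the Whittaker newform (see \S\ref{sec-Whitt}) and put
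\begin{align} \label{P}
P(\Pi):=\int_{\mathfrak{F}}\sum_{y \in E^\times}W_\Pi\left(\dg{y}{1}h\right)dh.
\end{align}
We show in Proposition \ref{prop-nu} that this converges.

We write $\pi_E$ for the base change of $\pi$ to $E$, formed place by place. A function $f^{G_0} \in C_c^\infty(\GL_2(\A_{F_0})^1)$ is a \textbf{transfer} of $f \in C_c^\infty(\GL_2(\A_E)^1)$ if their traces on spherical vectors agree:
\begin{align} \label{transfer}
\widehat{f^{G_0}}(\pi)=\widehat{f}(\pi_E) \quad \textrm{for all cuspidal } \pi \in \Sph_{F_0}.
\end{align}
Every $f$ has a transfer (see \S\ref{ssec-Satake}).

\begin{thm}[{\cite[Theorem 1.2]{GH}}] \label{thm-main}
Let $\Psi \in \HH_E$. There are unique functions $V \in \mathcal{C}_E$ and $b_{E/F_0}V \in \mathcal{C}_{F_0}$, bi-invariant under $K_E$ and $K_{F_0}$, such that
\begin{align} \label{V-char}
\widehat{V}(\Pi)=\widehat{\Psi}(\Pi)P(\Pi) \quad \textrm{and} \quad \widehat{b_{E/F_0}V}(\pi)=\widehat{V}(\pi_E)
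\end{align}
for all $\Pi \in \Sph_E$ and $\pi \in \Sph_{F_0}$. For every $f \in C_c^\infty(\GL_2(\A_E)^1)$ and every transfer $f^{G_0}$ of $f$,
\begin{multline} \label{main}
2\sqrt{d_E}\sum_{\Pi \cong {}^\iota\Pi \cong {}^\tau\Pi}\tr\Pi(f*\Psi)\,\alpha^{\Pi'_S}(W_{0S})\,L(1,\Pi'\times\Pi'^{\vee}\times\eta^S)\\
=\frac{1}{[E:F_0]}TF(f^{G_0}*b_{E/F_0}V).
\end{multline}
The sum is over cuspidal $\Pi \in \Sph_E$ and converges absolutely.
\end{thm}

\noindent Here $d_E$ is the absolute discriminant, and $\Pi'$ is a cuspidal representation of $\GL_2(\A_{F'})^1$ with base change $\Pi$. The set $S$ is a finite $\Gal(E/F)$-invariant set of places containing the infinite places, the dyadic places and those ramified over $\QQ$. The $L$-function omits the factors at $S$, the function $W_{0S}$ is the $S$-component of $W_\Pi$, and $\alpha^{\Pi'_S}$ is the functional of Feigon, Lapid and Offen (see \S\ref{ssec-proof}).

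\begin{rems}
(1) These are the functions of \cite{GH}. There $V$ is the result of replacing each value $W_\Pi(g)$ in \eqref{P} by $\Psi*\mathbb{W}_g$, where $\mathbb{W}_g$ is an operator built to have eigenvalue $W_\Pi(g)$. Thus it and its base change are characterized by \eqref{V-char}. Our formula \eqref{Vk} for them is equally explicit and involves no automorphic data.

(2) In \cite[\S 4]{GH} transfers are defined by $\tr\pi(f^{G_0})=\tr\pi_E(f)$. This implies \eqref{transfer} for spherical functions, which are the only ones for which transfers are constructed or applied there. For other functions the definition must be read as \eqref{transfer}. If only the full traces are matched then \eqref{main} is false, as we show in \S\ref{ssec-remarks}.
\end{rems}

\subsection{Earlier work}

The proof in \cite{GH} builds the operators $\mathbb{W}_g$ from the Casselman--Shalika--Shintani formula at the finite places. At the infinite places it uses Godement--Jacquet Gaussians restricted to level sets of the determinant, and computes their action and their derivatives. It then estimates $V$ on the group, and finally obtains $b_{E/F_0}V$ from a continuity statement for base change on $\mathcal{C}_E$.

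We need none of these steps. On the torus $P$ is the Mellin transform of an explicit measure, and base change is the push-forward under the norm. One multiplier lemma, Lemma \ref{lem-mult}, returns us to the group over any subfield of $E$, and so produces $V$ and $b_{E/F_0}V$ together. This also closes a gap, since the continuity statement just mentioned does not hold (see \S\ref{ssec-remarks}).

The idea of weighting by $P$ and the closing computation in \S\ref{ssec-proof} are due to Getz and Herman. We quote the same three global theorems as they do, namely Theorems \ref{thm-tf}, \ref{thm-FLO} and \ref{thm-bc}. The operators in Lemma \ref{lem-mult} are spherical cases of Arthur's multipliers \cite{Arthur}. Bounding an $L^1$-norm by means of a support property and an $L^2$-norm is a device familiar from Cheeger, Gromov and Taylor \cite{CGT} and Anker \cite{Anker}. Getz \cite{Getz} later proved a different nonabelian trace formula, for division algebras, by a summation formula on a monoid. We know of no proof of Theorem \ref{thm-main} in the literature besides that of \cite{GH}.

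\subsection{Outline}

Notation is fixed in \S\ref{sec-measures}. In \S\ref{sec-Whitt} we write the Whittaker newform as an integral over the torus, and in \S\ref{sec-transf} we prove the multiplier lemma. The two are combined in \S\ref{sec-V} to construct $V$ and prove Theorem \ref{thm-main}.

\section{Haar measures and notation} \label{sec-measures}

Measures are those of \cite[\S 2]{GH}. In particular $K_k$ and the unit groups at finite places have measure $1$, and $E\backslash\A_E$ has measure $\sqrt{d_E}$. If $B=TU$ is the upper triangular Borel subgroup, then $dg=dt\,du\,d\kappa$ for $g=tu\kappa$ with $\kappa \in K_k$. Absolute values are normalized.

We write elements of $T$ as $t=(t_1,t_2)$. If $g_v$ lies in the $K_{k,v}$-double coset of $(t_1,t_2)$, put
$$
\|g\|_v:=\max(|t_1/t_2|_v,|t_2/t_1|_v), \qquad \textrm{and let} \quad \|g\|:=\prod_v\|g\|_v.
$$
The group
$$
A_k:=T(\A_k)/\RR_{>0}(T(\A_k)\cap K_k)
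$$
is the product of a real vector space and a discrete group. The compact group $\Omega_k:=\prod_v\ZZ/2\ZZ$ acts on it, with finite orbits, by exchanging $t_1$ and $t_2$ place by place. We give $\Omega_k$ measure $1$.

Each $\pi \in \Sph_k$ is obtained by normalized induction from a quasi-character $\chi=(\chi_1,\chi_2)$ of $A_k$, which we call a \textbf{parameter} of $\pi$. The parameters of $\pi$ form one $\Omega_k$-orbit, and they are unitary if $\pi$ is tempered. In general each $\chi_v$ is either unitary or of the form $(\mu|\cdot|_v^s,\mu|\cdot|_v^{-s})$ with $\mu$ unitary and $-\frac12<s<\frac12$. Hence
\begin{align} \label{chi-bound}
|\chi(t)| \leq \|t\|.
\end{align}

For $k \subseteq E$ the norm gives a homomorphism $\N:A_E \to A_k$ with
\begin{align} \label{norm}
\|\N t\| \leq \|t\|,
\end{align}
because $|\N a|_v=\prod_{w|v}|a|_w$. If $\chi$ is a parameter of $\pi \in \Sph_k$, then $\pi_E$ is the element of $\Sph_E$ with parameter $\chi\circ\N$.

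\section{Whittaker functions} \label{sec-Whitt}

Let $\psi=\psi_\QQ\circ\mathrm{tr}_{E/\QQ}$ be the standard character of $E\backslash\A_E$ and let $\delta$ be a finite idele generating the different. The \textbf{Whittaker newform} of $\Pi \in \Sph_E$ is the spherical vector $W_\Pi=\prod_wW_w$ in the $\psi$-Whittaker model for which
\begin{align} \label{newform}
\int_{E_w^\times}W_w\dg{m/\delta}{1}|m|_w^{s-1/2}d^\times m=L(s,\Pi_w)
\end{align}
when $\mathrm{Re}(s)$ is large.

Let $\phi=\prod_w\phi_w \geq 0$ be Tate's standard Schwartz function on $\A_E$. Thus $\phi_w$ is the characteristic function of $\OO_{E_w}$ or a Gaussian, scaled so that $\int\phi_w(a)\mu(a)|a|_w^sd^\times a=L(s,\mu)$ for unramified $\mu$. The following formula is classical \cite[\S\S 3, 5, 6]{JL}.

\begin{lem} \label{lem-W}
Let $\chi$ be a parameter of $\Pi \in \Sph_E$. If
\begin{align} \label{Iwasawa}
g=\left(\begin{smallmatrix} 1 & x\\ & 1\end{smallmatrix}\right)\dg{zm/\delta}{z}\kappa \quad \textrm{with } \kappa \in K_E,
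\end{align}
then
$$
W_\Pi(g)=\psi(x)|m|^{1/2}\int_{\A_E^\times}\phi(m/r)\phi(r)\chi(zm/r,zr)\,d^\times r.
$$
\end{lem}

\begin{proof}
The two sides depend on $x$, $z$ and $\kappa$ in the same way, so take $x=0$ and $z=\kappa=1$. Both sides are then products over $w$ of continuous functions of $|m|_w$. Insert the local factor on the right into the integral \eqref{newform} and substitute $m=ar$. The result is a product of two Tate integrals, equal to $L(s,\chi_{1w})L(s,\chi_{2w})=L(s,\Pi_w)$. The lemma follows because the Mellin transform is injective.
\end{proof}

\section{Test functions and transfer} \label{sec-transf}

\subsection{The constant term} \label{ssec-Satake}

For $\Phi \in \HH_k$ put $\Phi^B(t):=|t_1/t_2|^{1/2}\int_{U(\A_k)}\Phi(tu)\,du$. By the Iwasawa decomposition,
\begin{align} \label{Mellin}
\widehat{\Phi}(\pi)=\int_{A_k}\Phi^B(t)\chi(t)\,dt
\end{align}
for any parameter $\chi$ of $\pi$. We recall the Satake isomorphism and its archimedean analogue.

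\begin{thm}[\cite{Satake}, \cite{Gangolli}] \label{thm-Satake}
The map $\Phi \mapsto \Phi^B$ is a bijection from $\HH_k$ onto the $\Omega_k$-invariant functions in $C_c^\infty(A_k)$. If $\Phi(g) \neq 0$, then there is an $s \in T(\A_k)$ in the support of $\Phi^B$ with $|\det s|_v=|\det g|_v$ and $\|s\|_v \geq \|g\|_v$ for all $v$.
\end{thm}

\noindent For $\GL_2$ the support property can be read off directly. The map acts one place at a time and keeps $|\det|_v$ fixed. At a finite place it is triangular with respect to $\|\cdot\|_v$. At an infinite place use the coordinate $p=\mathrm{tr}(g^*g)/\det(g^*g)^{1/2}$, which increases with $\|g\|_v$. The map is then the Abel transform $\mathcal{A}\Phi(p)=\int_{k_v}\Phi(p+x\bar{x})\,dx$. Up to a constant, its inverse is $\frac{d}{dp}\mathcal{A}$ for real $v$ and $\frac{d}{dp}$ for complex $v$.

Let $k \subseteq E$ and $\Psi \in \HH_E$. Since $\N$ is surjective on identity components, the push-forward of $\Psi^B(t)\,dt$ under $\N$ has a smooth compactly supported density, which is $\Omega_k$-invariant. It is therefore the constant term of a function $b_{E/k}\Psi \in \HH_k$, and by \eqref{Mellin}
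\begin{align} \label{bc-compact}
\widehat{b_{E/k}\Psi}(\pi)=\widehat{\Psi}(\pi_E).
\end{align}
In particular, one obtains a transfer of any $f \in C_c^\infty(\GL_2(\A_E)^1)$ by averaging it over $K_E\times K_E$ and applying $b_{E/F_0}$.

\subsection{A multiplier lemma}

For $\Phi \in \HH_k$ and $t \in A_k$, Theorem \ref{thm-Satake} lets us define $\Phi_t \in \HH_k$ by translating the constant term and symmetrizing:
$$
\Phi_t^B(s):=\int_{\Omega_k}\Phi^B\big(s\,\sigma(t)^{-1}\big)\,d\sigma.
$$
The integral is a finite average. By \eqref{Mellin},
\begin{align} \label{ct}
\widehat{\Phi_t}(\pi)=c_t(\pi)\widehat{\Phi}(\pi), \qquad c_t(\pi):=\int_{\Omega_k}\chi(\sigma(t))\,d\sigma.
\end{align}

\begin{lem} \label{lem-mult}
For all $X,Y$ in the enveloping algebra,
$$
\|X*\Phi_t*Y\|_1 \ll_\Phi \|t\|\,\|X*\Phi*Y\|_2.
$$
Moreover $t \mapsto \Phi_t$ is a continuous map from $A_k$ to $\mathcal{C}_k$.
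\end{lem}

\begin{proof}
We first bound the $L^2$-norm. For $f \in C_c^\infty(\GL_2(\A_k)^1)$ bi-invariant under $\GL_2(\widehat{\OO}_k)$, the Plancherel formula \cite{Macdonald,Wallach} expresses $\|f\|_2^2$ as the integral of $\|\pi(f)\|_{\mathrm{HS}}^2$ against a positive measure on the tempered representations. If $\pi$ is tempered and spherical, then \eqref{ct} gives
$$
\pi(X*\Phi_t*Y)=c_t(\pi)\,\pi(X*\Phi*Y), \qquad |c_t(\pi)| \leq 1.
$$
If $\pi$ is not spherical, both operators vanish. Hence
$$
\|X*\Phi_t*Y\|_2 \leq \|X*\Phi*Y\|_2.
$$

Next we bound the support. On the support of $\Phi^B$ we have $\det s \in C$ and $\|s\|_v \leq R_v$, where $C \subset \A_k^\times/\RR_{>0}$ is compact and stable under $\det K_k$, and $R_v=1$ for almost all $v$. By Theorem \ref{thm-Satake}, $\Phi_t$ and its derivatives are supported in
$$
D_t:=\{g:\ \det g \in C\det t,\ \ \|g\|_v \leq R_v\|t\|_v \textrm{ for all } v\}.
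$$
Consider the $g_v$ with a given value of $|\det g|_v$ and with $\|g\|_v \leq R$. For infinite $v$ they form, modulo $K_{k,v}$, a hyperbolic ball of volume $O(R)$. For finite $v$ their set is empty or a central translate of the set of integral matrices whose determinant has valuation $j$, for some $j$ with $q_v^j \leq R$. That set has measure $1+q_v+\dots+q_v^j \leq R^2$. Thus $\mathrm{meas}(D_t) \ll_\Phi \|t\|^2$, and the Cauchy--Schwarz inequality gives the stated bound.

As $t' \to t$, the derivatives of $\Phi_{t'}-\Phi_t$ are supported in a fixed compact set. They tend to $0$ in $L^2$ by the Plancherel formula and dominated convergence, hence also in $L^1$.
\end{proof}

\section{The construction of $V$} \label{sec-V}

\subsection{The period as a measure on the torus}

We use two facts about $\mathfrak{F}$, both consequences of its lying in a Siegel set \cite{Borel}. It has finite measure, and in the coordinates \eqref{Iwasawa} the norm $|m|$ is bounded below on it.

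\begin{prop} \label{prop-nu}
The expression \eqref{P} converges absolutely. There is a complex measure $\nu$ on $A_E$ such that
$$
\int_{A_E}\|t\|\,d|\nu|(t)<\infty \quad \textrm{and} \quad P(\Pi)=\int_{A_E}\chi(t)\,d\nu(t)
$$
for every $\Pi \in \Sph_E$ and every parameter $\chi$ of $\Pi$.
\end{prop}

\begin{proof}
Choose the coordinates $(x,z,m)$ of \eqref{Iwasawa} measurably in $h \in \mathfrak{F}$. Those of $\dg{y}{1}h$ are then $(yx,z,ym)$. Define $\nu$ by
$$
\int_{A_E}\xi\,d\nu:=\int_{\mathfrak{F}}\sum_{y \in E^\times}\psi(yx)|m|^{1/2}\int_{\A_E^\times}\phi(ym/r)\phi(r)\,\xi(zym/r,zr)\,d^\times r\,dh.
$$
For $\xi=\chi$ this is $P(\Pi)$, by Lemma \ref{lem-W}. In view of \eqref{chi-bound}, everything follows once we show that the right side converges absolutely for $\xi(t)=\|t\|$.

Let $\phi'(a):=\phi(a)\prod_{w|\infty}(1+|a|_w^2)$, which is again a Schwartz function. Since $\|(a,b)\|_w=\max(|a|_w,|b|_w)^2/|ab|_w$, we have
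$$
\phi(ym/r)\phi(r)\,\|(zym/r,zr)\| \leq |m|^{-1}\phi'(ym/r)\phi'(r).
$$
We also have the standard bound $\sum_{y \in E^\times}\phi'(ya) \ll |a|^{-2}$ for $a \in \A_E^\times$. Indeed, modulo $E^\times$ we may write $a=\lambda a_0$ with $\lambda \in \RR_{>0}$ and $a_0$ in a fixed compact set. Then $y$ is confined to a fixed lattice in $E_\infty$, and $\phi'(ya) \ll (\lambda\,\ell(y))^{-2[E:\QQ]}$, where $\ell$ is a Euclidean length. Taking $a=m/r$, we bound our expression by a constant times
$$
\int_{\mathfrak{F}}|m|^{-5/2}dh\int_{\A_E^\times}\phi'(r)|r|^2\,d^\times r.
$$
The first factor is finite by the two facts above. The second is a Tate integral in its range of absolute convergence.
\end{proof}

For any subfield $k \subseteq E$ we now set
\begin{align} \label{Vk}
V_k:=\int_{A_E}(b_{E/k}\Psi)_{\N t}\,d\nu(t).
\end{align}

\begin{prop} \label{prop-V}
The integral \eqref{Vk} converges in $\mathcal{C}_k$ to a bi-$K_k$-invariant function, and $\widehat{V_k}(\pi)=\widehat{\Psi}(\pi_E)P(\pi_E)$ for all $\pi \in \Sph_k$.
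\end{prop}

\begin{proof}
By Lemma \ref{lem-mult} and \eqref{norm}, the integrand is continuous and each of its seminorms is $O(\|t\|)$. The integral therefore converges by Proposition \ref{prop-nu}. Since $|\widehat{f}(\pi)| \leq \|f\|_1$, we may compute $\widehat{V_k}(\pi)$ under the integral sign. By \eqref{bc-compact}, \eqref{ct} and Fubini's theorem,
$$
\widehat{V_k}(\pi)=\widehat{\Psi}(\pi_E)\int_{\Omega_k}\int_{A_E}\chi(\sigma(\N t))\,d\nu(t)\,d\sigma.
$$
Each $\chi\circ\sigma\circ\N$ is a parameter of $\pi_E$, so the inner integral equals $P(\pi_E)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}} \label{ssec-proof}

Proposition \ref{prop-V} shows that $V:=V_E$ and $b_{E/F_0}V:=V_{F_0}$ satisfy \eqref{V-char}. They are unique because a bi-invariant integrable function is determined by its transform. For the identity \eqref{main} we quote two theorems.

Let $\alpha^{\Pi'_S}$ be the product, over the places of $F'$ below $S$, of the local invariant functionals attached in \cite[\S 3.3]{FLO} to $\Pi'$ and the form $\left(\begin{smallmatrix} & 1\\ 1 & \end{smallmatrix}\right)$. It depends on Haar measures through a positive factor independent of $\Pi$. As in \cite[\S 5.1]{GH}, it is scaled to match our measures, so that the constant below is $2$.

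\begin{thm}[{Jacquet; Feigon, Lapid and Offen \cite[Theorem 10.2]{FLO}}] \label{thm-FLO}
Let $\Pi \in \Sph_E$ be cuspidal, and let $\varphi$ be a cusp form in $\Pi$ whose $\psi$-Whittaker coefficient is $W_S\prod_{w \notin S}W_w$, with $W_w$ the newform for $w \notin S$. Then
$$
\int_{H(F)\backslash H(\A_F)}\varphi(h)\,dh=
\begin{cases}
2\alpha^{\Pi'_S}(W_S)L(1,\Pi'\times\Pi'^{\vee}\times\eta^S) & \textrm{if } \Pi \cong {}^\iota\Pi,\\
0 & \textrm{otherwise.}
\end{cases}
$$
\end{thm}

\begin{thm}[{\cite{Langlands}, \cite{LR}; see also \cite[\S 1.3]{CR}}] \label{thm-bc}
For the cyclic extension $E/F_0$ of odd degree, base change maps the cuspidal representations of $\GL_2(\A_{F_0})^1$ onto the $\tau$-invariant cuspidal representations of $\GL_2(\A_E)^1$. Each fiber has $[E:F_0]$ elements. At every place the map is given by restriction of Langlands parameters.
\end{thm}

The extension $E/F_0$ is unramified at the finite places, and it is split at the infinite places because its degree is odd. So a cuspidal $\pi$ is spherical if and only if $\pi_E$ is. The function $f^{G_0}*b_{E/F_0}V$ lies in $\mathcal{C}_{F_0}$ and annihilates the nonspherical representations. Theorem \ref{thm-tf}, equations \eqref{rank-one}, \eqref{transfer}, \eqref{V-char}, and Theorem \ref{thm-bc} now give
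\begin{align*}
TF(f^{G_0}*b_{E/F_0}V)&=\sum_\pi\widehat{f}(\pi_E)\widehat{\Psi}(\pi_E)P(\pi_E)\\
&=[E:F_0]\sum_{\Pi \cong {}^\tau\Pi}\tr\Pi(f*\Psi)P(\Pi).
\end{align*}
Both sums are over spherical cuspidal representations. The first converges absolutely by Theorem \ref{thm-tf}, and the second is obtained from it by collecting equal terms.

Finally, for cuspidal $\Pi$ the function $\varphi(g)=\sum_{y \in E^\times}W_\Pi\left(\dg{y}{1}g\right)$ is a cusp form in $\Pi$ with Whittaker coefficient $\sqrt{d_E}\,W_\Pi$, and $P(\Pi)$ is its period over $H$. Evaluating this period by Theorem \ref{thm-FLO} yields \eqref{main}. \qed

\subsection{Two remarks on transfer} \label{ssec-remarks}

We justify two assertions made in the introduction. Neither is used in the proof.

\begin{rem}
Condition \eqref{transfer} cannot be replaced by equality of full traces. Suppose that $\widehat{V}(\Pi_1) \neq 0$ for some $\Pi_1$ occurring in \eqref{main}. Put $\omega_\Pi(g):=\langle\Pi(g)e,e\rangle$ and choose $g$ with $|\omega_{\Pi_1}(g)|<1$. For $\Phi \in \HH_E$ let $f(x):=\Phi(x)-\Phi(g^{-1}xg)$. All traces of $f$ vanish, so they agree with those of $f^{G_0}=0$. But the left side of \eqref{main} is
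$$
\sum_\Pi(1-|\omega_\Pi(g)|^2)\widehat{V}(\Pi)\widehat{\Phi}(\Pi).
$$
The coefficients of the $\widehat{\Phi}(\Pi)$ are absolutely summable and not all zero. By the Stone--Weierstrass theorem the sum is nonzero for some $\Phi$.
\end{rem}

\begin{rem}
If $n:=[E:F_0]>1$, then $b_{E/F_0}:\HH_E \to \HH_{F_0}$ is not continuous for the topologies of $\mathcal{C}_E$ and $\mathcal{C}_{F_0}$, contrary to \cite[Lemma 4.2]{GH}. Let $v$ be a finite place of $F_0$ inert in $E$, with uniformizer $\varpi$ and residue cardinality $q$. Over either completion let $\mathbf{1}_j$ be the characteristic function of the integral matrices whose determinant has valuation $j$. Comparing eigenvalues gives
$$
b_{E/F_0}\mathbf{1}_1=\mathbf{1}_n-q\,\mathbf{1}_{n-2}(\varpi^{-1}\,\cdot\,), \qquad
\frac{\|b_{E/F_0}\mathbf{1}_1\|_1}{\|\mathbf{1}_1\|_1}=\frac{q^n+2q^{n-1}-1}{q^n+1}.
$$
The product of these ratios over the inert places diverges, by the Chebotarev density theorem. Hence finite tensor products of the functions $\mathbf{1}_1/\|\mathbf{1}_1\|_1$, with a suitable fixed archimedean component, form a bounded set with unbounded image.
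\end{rem}

\end{document}
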